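# Well-posedness and convergent density expansions for scalar Lévy-type processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional, time-homogeneous Lévy-type operators with smooth bounded coefficients. The Lévy measure is arbitrary, and no ellipticity, symmetry or monotonicity is assumed. We prove that every such operator determines a unique Feller process, whose semigroup preserves Sobolev regularity of all orders. We then exhibit expansions of the kind introduced by Lorig, Pagliarani and Pascucci that converge to the true price in every such model, at every maturity and without a small parameter. Their Sobolev rate is sharp up to a logarithm. Under a lower bound on the jump activity, the transition density expansion converges uniformly. The main tool is a Sobolev norm adapted to the jump kernel.

## 1 Introduction and literature review

A *local Lévy* model attaches to each level $x$ of the log-price a drift, a variance, a default rate and a Lévy measure $\nu(x,dz)$. These data define an integro-differential operator $\mathcal A$. Two questions precede any use of the model. Does $\mathcal A$ determine a process? Can prices be recovered from $\mathcal A$ by an expansion that converges?

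Without jumps, the first question has a classical answer: bounded $C^2$ coefficients determine a unique diffusion, however degenerate it is (Stroock and Varadhan, 1979). With jumps, the theorems known to us need further structure; see Böttcher, Schilling and Wang (2013) for a survey. One line of work assumes non-degeneracy (Stroock, 1975; Bass, 1988; Hoh, 1998; recently Choi, Kang and Park, 2026, and Ryu, 2026). Kolokoltsov (2004) treats degenerate finite sums $\sum a_n(x)\psi_n(D)$ under conditions on the exponents $\psi_n$. Kolokoltsov (2011) assumes that $x\mapsto\nu(x,\cdot)$ is Lipschitz in a Wasserstein metric, which already fails when the mass of an isolated atom varies. In dimension one, Fu and Li (2010) and Li and Mytnik (2011) use monotonicity. Fournier (2008) and Bally, Goreac and Rabiet (2018) prove regularity for state-dependent jumps of finite variation. Guillen, Mou and Święch (2019) stress how little is known for jumps of infinite variation that are not in Lévy–Itô form.

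The second question is raised by Lorig, Pagliarani and Pascucci (2013a), hereafter LPP. They expand $\mathcal A$ around a constant-coefficient operator and solve the resulting equations by Fourier methods. Their error bound, proved in Lorig et al. (2013b), covers Gaussian jumps with a non-degenerate diffusion. It is a short-maturity bound whose rate does not improve beyond the first order, and general Lévy measures are left open. The multidimensional expansions of Lorig et al. (2014) are formal. Jacquier and Lorig (2013) obtain a convergent series when the state dependence is a sufficiently small perturbation.

In this paper we answer both questions for scalar time-homogeneous models. The contributions are the following.

- **Smoothness alone determines the process** (Theorem 1). The Lévy measure may be singular, one-sided and of any activity, and the intensity may vanish anywhere. Test functions are a core, and the semigroup loses no derivatives.
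- **A suitable expansion converges in every model and at every maturity** (Theorem 2 and Corollary 1). For characteristic functions and bond prices, the error decays faster than any power of the order.
- **Density expansions converge uniformly** (Corollary 2). This covers local CGMY models at all maturities, and local Variance Gamma models beyond an explicit maturity.

The obstacle is resonance. A jump of size $z$ does not damp the frequencies $\xi\in(2\pi/z)\mathbb Z$, yet its compensator is a large state-dependent drift that moves energy between frequencies. This defeats the usual Sobolev energy estimate. We replace the Sobolev weight by an equivalent one that increases only at non-resonant frequencies. The difficulty is to find frequencies that are non-resonant for all $x$ at once. We do this by writing every non-negative smooth function as a sum of squares taken from one fixed sequence of finite-dimensional spaces.

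Several ingredients have precedents. Sums of squares are used by Fefferman and Phong (1978), and Bony (2005) studies them in one variable. Lemma 1 is in the spirit of Karlin (1963). Adapting a norm to the operator is familiar from dispersive equations (Doi, 1994). The trace argument in Lemma 3 resembles the sensitivity bounds of Langberg and Schulman (2010).

Section 2 describes the models, and Section 3 states the well-posedness theorem. Section 4 defines the expansions, and Section 5 gives their error bounds. Section 6 contains examples, and Section 7 concludes. The proofs are in Appendices A–D.

## 2 Scalar Lévy-type models with smooth coefficients

Write $\Delta_zf=f(\cdot+z)-f$ and $J_z=\Delta_z-z\partial_x$. Fix a $\sigma$-finite measure $\bar\nu$ on $\mathbb R\setminus\{0\}$. We consider operators
$$\mathcal Af=af''+bf'-\gamma f+\int k_z\,J_zf\,\bar\nu(dz),\tag{1}$$
where $a,b,\gamma$ and $k_z=k(\cdot,z)$ are functions of $x$, and $k$ is jointly measurable. The Lévy measure at $x$ is $\nu(x,dz)=k(x,z)\bar\nu(dz)$. Let $\|f\|_{C^m}=\max_{l\le m}\sup|f^{(l)}|$ and
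$$[\mathcal A]_m=\|a\|_{C^m}+\|b\|_{C^m}+\|\gamma\|_{C^m}+\int\min(|z|,z^2)\,\|k_z\|_{C^m}\,\bar\nu(dz).$$

**Assumption 1.** The coefficients are real and smooth in $x$, we have $a,\gamma,k\ge0$, and $[\mathcal A]_m<\infty$ for every $m$.

No regularity in $z$ is required. The risk-neutral drift $b=\gamma-a-\int(e^z-1-z)k_z\,\bar\nu(dz)$ satisfies the assumption whenever $\int_{z>1}e^z\|k_z\|_{C^m}\bar\nu(dz)<\infty$ for all $m$. Our results hold for general $b$.

Let $\langle x\rangle=(1+x^2)^{1/2}$. We write $|\cdot|_s$ for the norm of $H^s(\mathbb R)$ and $(\cdot,\cdot)$ for the $L^2$ inner product. To include payoffs that do not decay, set
$$\|u\|_s=|\langle x\rangle^{-1}u|_s,\qquad \mathcal H^s=\{u:\|u\|_s<\infty\},\qquad \|u\|_{s,\rm ul}=\sup_y\|u(\cdot+y)\|_s,$$
and $\mathcal H^\infty=\bigcap_s\mathcal H^s$.

Fix a real $\chi\in C_c^\infty(-1,1)$ such that the functions $\chi_i=\chi(\cdot-i)^2$, $i\in\mathbb Z$, sum to one. The localization principle for Sobolev spaces (Triebel, 1992, §2.4.7) gives
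$$\|u\|_s^2\asymp\sum_i\langle i\rangle^{-2}|\chi_iu|_s^2.\tag{2}$$

On $\mathcal H^s$, multiplication by $f$ has norm at most $C\|f\|_{C^m}$ for $m\ge|s|+1$, and translation by $z$ has norm at most $C\langle z\rangle$. Hence
$$\|J_zu\|_s\le C|z|\,\|u\|_{s+1},\qquad\qquad \|J_zu\|_s\le Cz^2\|u\|_{s+2}\quad\text{if }|z|\le1.\tag{3}$$
In particular $\|\mathcal Au\|_s\le C[\mathcal A]_m\|u\|_{s+2}$, also for complex coefficients.

## 3 Well-posedness and option pricing

Adjoin to $\mathbb R$ a point at infinity, which represents default. A solution of the *martingale problem* is a càdlàg process $X$ such that $f(X_t)-\int_0^t\mathcal Af(X_r)\,dr$ is a martingale for every $f\in C_c^\infty(\mathbb R)$. Here $f$ and $\mathcal Af$ vanish at the added point.

**Theorem 1.** *Let Assumption 1 hold.*

1. *The closure of $(\mathcal A,C_c^\infty(\mathbb R))$ generates a Feller semigroup $(P_t)$ on $C_0(\mathbb R)$. The martingale problem has exactly one solution in law for every initial distribution.*
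2. *For every $s\in\mathbb R$, the operators $P_t$ extend from $C_c^\infty$ to a strongly continuous semigroup on $\mathcal H^s$. If $s>1/2$ and $\|h\|_{s,\rm ul}<\infty$, the extension satisfies $P_th(x)=\mathbb E_x[h(X_t);\ \text{no default by }t]$.*
3. *If $h\in C_b^\infty$, then $u(t)=P_th$ belongs to $C_b^\infty$ and is a classical solution of*
$$\partial_tu=\mathcal Au,\qquad u(0)=h.\tag{4}$$

*Proof.* See Appendix D. ∎

Let the asset be worth $e^{X_t}$ before default and zero afterwards. A claim with payoff $H$ and time to maturity $t$ then has value $H(0)+P_th(x)$, where $h(x)=H(e^x)-H(0)$. For a put, $\|h\|_{s,\rm ul}<\infty$ for all $s<3/2$. For a defaultable bond, $h=1$.

**Remark 1.** Suppose only that $g\mathcal A$ satisfies Assumption 1 for every non-negative $g\in C_c^\infty$. By Theorem 1 and Ethier and Kurtz (1986, Theorem 4.6.1), the solution is unique up to its exit from any bounded interval. This covers the CEV-like models of LPP up to explosion.

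## 4 Density and option price expansions

Choose a decomposition $\mathcal A=\sum_{j\ge1}\mathcal B_j$ into operators of the form (1), with possibly complex coefficients $(a_j,b_j,\gamma_j,k_j)$, such that
$$\sum_jj^p[\mathcal B_j]_m<\infty\qquad\text{for all }p,m.\tag{5}$$
The choice $\mathcal B_1=\mathcal A$ is always available. One may also expand the coefficients in a basis, as in Example 3. Fix
$$M>2M_*,\qquad M_*=\sum_jj^2\sup|a_j|,\tag{6}$$
and define
$$\mathcal A_0=M(\partial_x^2-\partial_x),\qquad \mathcal A_1=2\mathcal B_1-\mathcal A_0,\qquad \mathcal A_n=2\mathcal B_n-\mathcal B_{n/2}\quad(n\ge2),\tag{7}$$
where $\mathcal B_{n/2}=0$ for odd $n$. Then $\mathcal A=\sum_{n\ge0}\mathcal A_n$, and $\mathcal A_0$ is a Black–Scholes generator.

The terms of the expansion are given by the recursion of LPP:
$$u_0(t)=e^{t\mathcal A_0}h,\qquad u_n(t)=\sum_{l=1}^n\int_0^te^{(t-r)\mathcal A_0}\mathcal A_lu_{n-l}(r)\,dr.\tag{8}$$
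The map $h\mapsto u_n(t)$ is continuous from $\mathcal H^s$ to $\mathcal H^{s-2n}$. We set $u^{(N)}=\sum_{n\le N}u_n$. When $h=\delta_y$, we write $p^{(N)}(t,x,y)$ for $u^{(N)}(t,x)$.

The reason for (7) is the following. For $|\varepsilon|\le1$ and $\tau=1-\varepsilon$,
$$\mathcal A(\varepsilon):=\sum_n\varepsilon^n\mathcal A_n=\mathcal A+\tau\mathcal A_0-\tau^2\mathcal R(\varepsilon),\qquad \mathcal R(\varepsilon)=\sum_j(1+\varepsilon+\dots+\varepsilon^{j-1})^2\mathcal B_j.\tag{9}$$
On this disc $\operatorname{Re}\tau\ge|\tau|^2/2$. The diffusion $\tau\mathcal A_0$ therefore dominates $\tau^2\mathcal R(\varepsilon)$, and an energy estimate for $\mathcal A$ extends to the whole disc.

## 5 Error bounds for general Lévy measures

The number $\kappa=0$ is always called *admissible*. A number $\kappa>0$ is admissible if there are $a_0\ge0$ and a Lévy measure $\nu_0$ such that $a(x)\ge a_0$ and $\nu(x,\cdot)\ge\nu_0$ for all $x$, and
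$$\liminf_{|\xi|\to\infty}\frac{\psi_0(\xi)}{\log|\xi|}>\kappa,\qquad \psi_0(\xi)=a_0\xi^2+\int(1-\cos\xi z)\,\nu_0(dz).$$

**Theorem 2.** *Let Assumption 1, (5) and (6) hold, and let $\kappa$ be admissible. For all $s\in\mathbb R$, $q\ge0$ and $T>0$ there is a constant $C$ such that*
$$\|P_th-u^{(N)}(t)\|_{s+\kappa t-2q}\le C\,\frac{\log N}{N^q}\,\|h\|_s\tag{10}$$
*for all $h\in\mathcal H^s$, $0\le t\le T$ and $N\ge2$.*

**Corollary 1** (prices). *If $s>1/2$ and $\beta<(2s-1)/4$, then*
$$\sup_{t\le T,\ x\in\mathbb R}|P_th(x)-u^{(N)}(t,x)|\le CN^{-\beta}\|h\|_{s,\rm ul}.$$

Thus, in every model, any $\beta<1/2$ is allowed for puts. Every $\beta$ is allowed for bonds and characteristic functions.

**Corollary 2** (densities). *If $\kappa$ is admissible and $\kappa t>1$, then $P_t$ has a density $p(t,x,y)$ that is bounded and continuous in $(x,y)$. For every $\beta<(\kappa t-1)/2$,*
$$\sup_{x,y}|p(t,x,y)-p^{(N)}(t,x,y)|\le CN^{-\beta}.$$

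These three results are proved in Appendix D.

**Remark 2.** The power of $N$ in (10) cannot be improved in general. Take $\mathcal A=\mathcal B_j=0$, $\kappa=0$ and $h=e^{i\xi x}$ with $tM\xi^2=2N$. Put $\lambda=tM(\xi^2+i\xi)$. Then $u^{(N)}(t)=h\,e^{-\lambda}\sum_{n\le N}\lambda^n/n!$. The factor multiplying $h$ has modulus at most $2^Ne^{|\lambda|/2-\operatorname{Re}\lambda}$, which tends to zero. The left side of (10) is therefore of order $N^{-q}\|h\|_s$.

## 6 Examples

**Example 1** (local CGMY and Variance Gamma). Let
$$\nu(x,dz)=\frac{f(x)}{|z|^{1+Y(x)}}\Big(e^{-\lambda_-(x)|z|}\mathbb I_{\{z<0\}}+e^{-\lambda_+(x)z}\mathbb I_{\{z>0\}}\Big)dz,$$
where $f,Y,\lambda_\pm\in C_b^\infty$, $f\ge0$, $\sup Y<2$ and $\inf\lambda_\pm>1$. The jump part satisfies Assumption 1, and we may take $a=0$.

If $\inf f>0$ and $\inf Y>0$, every $\kappa$ is admissible. The density expansion then converges faster than any power of $N$, for each $t>0$.

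If $Y\equiv0$, every positive $\kappa<2\inf f$ is admissible. The density expansion then converges uniformly when $2t\inf f>1$. For constant parameters, this is exactly the range in which the Variance Gamma density is bounded.

**Example 2** (singular and degenerate jumps). Let $a=0$ and
$$\nu(x,\cdot)=\sum_{n\ge1}4^nn^{-2}f_n(x)\,\delta_{-2^{-n}},$$
where $(f_n)$ is any sequence of non-negative functions bounded in $C_b^\infty$. The jumps are one-sided and purely atomic, and their Blumenthal–Getoor index can equal $2$. The intensities need not be monotone, and each may vanish on a different set. Theorems 1 and 2 apply with $\kappa=0$.

**Example 3** (Fourier basis). Suppose the coefficients are $2\pi$-periodic. Let $\mathcal B_j$ contain their Fourier modes $\pm j$, with the zero mode included in $\mathcal B_1$. Then (5) holds, and $\mathcal A_n$ has a symbol of the form $\sum_{|l|\le n}e^{ilx}\phi_{n,l}(\xi)$.

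For $h=e^{i\xi x}$ we get $u_n=\sum_{|l|\le n}c_{n,l}(t)e^{i(\xi+l)x}$. With $\phi_0(\xi)=-M(\xi^2+i\xi)$, the coefficients are $c_{0,0}(t)=e^{t\phi_0(\xi)}$ and
$$c_{n,l}(t)=\sum_{n'=1}^n\sum_{l'}\phi_{n',\,l-l'}(\xi+l')\int_0^te^{(t-r)\phi_0(\xi+l)}c_{n-n',\,l'}(r)\,dr.$$
Each $c_{n,l}$ is an explicit exponential polynomial in $t$. The characteristic function is therefore the sum of a series of closed-form terms.

## 7 Conclusion

On the line, smooth bounded Lévy characteristics determine a unique Feller process, as smooth coefficients do for diffusions. Its prices are sums of convergent expansions around Black–Scholes, and so are its densities when the noise is active enough.

The results have three limits. The coefficients do not depend on time, although LPP allow this; our weight depends on the kernel, and the proof needs it to stay fixed. The argument is one-dimensional. Finally, convergence is proved for the expansions (7), and we make no claim about the Taylor basis.

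## Appendix A. Non-negative functions as sums of squares

We normalize the Fourier transform by $f(x)=\int e^{ix\xi}\hat f(\xi)\,d\xi$. Put $\Lambda(\rho)=\int\langle\xi\rangle^4|\hat\rho(\xi)|\,d\xi$, so that $\|\rho\|_{C^1}\le\Lambda(\rho)$.

**Lemma 1.** *Let $I$ be a compact interval and let $f\in C^m(I)$ be non-negative. There is a polynomial $P$ of degree less than $m$ such that $0\le P\le f$ on $I$ and*
$$\sup_I|(f-P)^{(l)}|\le|I|^{m-l}\sup_I|f^{(m)}|,\qquad 0\le l\le m.$$

*Proof.* The polynomials of degree less than $m$ that lie between $0$ and $f$ form a non-empty compact set. Choose $P$ in this set to maximize $\int_IP$, and let $g=f-P$.

Suppose $g$ has fewer than $m$ zeros in $I$, counted with multiplicity. Call them $x_i$, with multiplicities $m_i$. Interior zeros have even multiplicity, so $Q=\prod|x-x_i|^{m_i}$ agrees on $I$ with a polynomial of degree less than $m$. By Taylor's formula, $g/Q$ extends to a continuous positive function on $I$. Hence $P+cQ\le f$ for small $c>0$, contradicting maximality.

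So $g$ has at least $m$ zeros. By Rolle's theorem, each of $g,g',\dots,g^{(m-1)}$ vanishes somewhere in $I$. Integrating $g^{(m)}=f^{(m)}$ repeatedly gives the bounds. ∎

**Lemma 2.** *There are a constant $C$ and complex subspaces $V_1,V_2,\dots$ of $C_c^\infty(\mathbb R)$, each of dimension at most $17$, with the following property. Every $f\ge0$ supported in $[-4,4]$ with $\|f\|_{C^{17}}\le1$ can be written*
$$f=\sum_j|\rho_j|^2,\qquad \rho_j\in V_j,\qquad \Lambda(\rho_j)\le Cj^{-4}.$$
*The $\rho_j$ can be chosen as Borel functions of $f\in C_0(\mathbb R)$.*

*Proof.* Let $h_n=C_1^{-n}$, where $C_1\ge2$ is fixed below. Put $\chi_{n,l}(x)=\chi(x/h_n-l)$ and $I_{n,l}=[(l-1)h_n,(l+1)h_n]$.

Start from $f_0=f$. Given $f_n\ge0$, let $P_{n,l}$ be the polynomial given by Lemma 1 for $f_n$ on $I_{n,l}$, with $m=17$. Define
$$f_{n+1}=\sum_l\chi_{n,l}^2(f_n-P_{n,l}).$$
Then $0\le f_{n+1}\le f_n$. Lemma 1 and the Leibniz rule give
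$$\sup|f_{n+1}^{(17)}|\le C_1\sup|f_n^{(17)}|,\qquad \sup f_{n+1}\le(2h_n)^{17}\sup|f_n^{(17)}|.$$
The constant in the first bound depends only on $\chi$, and this fixes $C_1$. By induction, $\sup|f_n^{(17)}|\le h_n^{-1}$ and $\sup f_n\le Ch_n^{16}$. Telescoping gives
$$f=\sum_{n,l}\chi_{n,l}^2P_{n,l}.$$
Only intervals that meet $[-4,4]$ contribute.

The function $\theta\mapsto P_{n,l}(h_n(l+\cos\theta))$ is a non-negative trigonometric polynomial of degree at most $16$. By the Fejér–Riesz theorem it equals $|\sum_{q=0}^{16}c_qe^{iq\theta}|^2$. Averaging in $\theta$ gives $\sum|c_q|^2\le Ch_n^{16}$. Thus $\chi_{n,l}^2P_{n,l}=|\rho_{n,l}|^2$, where
$$\rho_{n,l}(x)=\sum_{q=0}^{16}c_q\,\chi(y)e^{iq\arccos y},\qquad y=x/h_n-l.$$
The seventeen functions in this sum are smooth and do not depend on $f$. Scaling gives $\Lambda(\rho_{n,l})\le Ch_n^8h_n^{-4}$. Enumerate the contributing pairs $(n,l)$ by increasing $n$. The index $j$ of $(n,l)$ is at most $C/h_n$, which gives the stated bound.

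Finally, the sequences with $\rho_j\in V_j$ and $\Lambda(\rho_j)\le Cj^{-4}$ form a compact metrizable space. On it, the map $(\rho_j)\mapsto\sum|\rho_j|^2\in C_0(\mathbb R)$ is continuous. A continuous map from a compact metric space onto a metric space has a Borel right inverse (Federer and Morse, 1943). ∎

## Appendix B. The local energy estimate

Fix $\bar s\ge1$ and an integer $m\ge\max(17,\bar s+6)$. In this appendix $L$ is an operator of the form (1) with real coefficients and $a,k\ge0$. All coefficients are supported in $[-4,4]$, the measure $\bar\nu$ is carried by $[-1,1]$, and
$$\|k_z\|_{C^m}\le1,\qquad \|a\|_{C^m}+\|b\|_{C^m}+\|\gamma\|_{C^m}+\int z^2\,\bar\nu(dz)\le C_*.$$
Constants depend only on $\bar s$, $m$ and $C_*$. By Lemma 2 we can write $k_z=\sum_j|\rho_{j,z}|^2$, measurably in $z$.

**Lemma 3** (non-resonant frequencies). *There is a Borel set $G\subset[1,\infty)$ with $|G\cap[R,2R)|\ge R/2$ for $R=1,2,4,\dots$ and the following property. Whenever $|\zeta|\in G$, $j\ge1$, and $\ell$ is a linear functional on $V_j$,*
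$$\int\min(1,\zeta^2z^2)\,|\ell(\rho_{j,z})|^2\,\bar\nu(dz)\le Cj^4\int|e^{i\zeta z}-1|^2\,|\ell(\rho_{j,z})|^2\,\bar\nu(dz).\tag{11}$$

*Proof.* By symmetry we may take $\zeta>0$. Fix $R$ and $j$, and consider the finite Hermitian form
$$Q(\ell)=\int_{|z|>1/R}|\ell(\rho_{j,z})|^2\,\bar\nu(dz).$$
Let $(\ell_i)$ be an orthonormal basis for $Q$ modulo its null space, and put $\sigma(z)=\sum_i|\ell_i(\rho_{j,z})|^2$. Then
$$\int_{|z|>1/R}\sigma\,d\bar\nu\le17,\qquad |\ell(\rho_{j,z})|^2\le\sigma(z)Q(\ell)\quad\text{for $\bar\nu$-a.e. }|z|>1/R.$$

Let $\delta_j=1/(1000j^2)$. Call $z$ *resonant* for $\zeta$ if $|z|>1/R$ and $|e^{i\zeta z}-1|<\delta_j$. Fix $|z|>1/R$. In each period of length $2\pi/|z|$, the $\zeta$ for which $z$ is resonant have measure at most $\pi\delta_j/|z|$. At most $2R|z|$ periods cover $[R,2R)$. So these $\zeta$ occupy a fraction at most $2\pi\delta_j$ of $[R,2R)$.

Let $S_j(\zeta)$ be the integral of $\sigma\,d\bar\nu$ over the resonant $z$. By Fubini's theorem and Markov's inequality, $S_j>1/2$ on a fraction at most $68\pi\delta_j$ of $[R,2R)$. Since $\sum_j68\pi\delta_j<1/2$, we may define
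$$G\cap[R,2R)=\{\zeta\in[R,2R):S_j(\zeta)\le1/2\text{ for all }j\}.$$

For such $\zeta$, the resonant $z$ contribute at most half of $Q(\ell)$. Hence
$$Q(\ell)\le2\delta_j^{-2}\int|e^{i\zeta z}-1|^2|\ell(\rho_{j,z})|^2\,\bar\nu(dz).$$
For $|z|\le1/R$ we have $|\zeta z|\le2$, so $|e^{i\zeta z}-1|\ge(2/\pi)|\zeta z|$. Together these prove (11). ∎

**The weight.** Let $\omega$ be the even Lipschitz function that vanishes on $[-1,1]$ and satisfies
$$\omega'=\frac{\log2}{|G\cap[R,2R)|}\,\mathbb I_G\qquad\text{a.e. on }[R,2R),\quad R=1,2,4,\dots$$
Then $\omega\ge0$, $|\omega-\log\langle\xi\rangle|\le C$ and $|\omega'|\le C\langle\xi\rangle^{-1}$. For $|s|\le\bar s$, define the Fourier multipliers $\Omega=\omega(D)$ and $W=e^{s\Omega}$. Note that $|Wu|_0\asymp|u|_s$.

Write $\theta=\xi-\eta$ and $\Theta=\omega(\xi)-\omega(\eta)$. Peetre's inequality gives
$$|\Theta|\le\frac{C\langle\theta\rangle^2}{\max(\langle\xi\rangle,\langle\eta\rangle)},\qquad e^{|\Theta|}\le C\langle\theta\rangle.\tag{12}$$

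An operator whose Fourier kernel is bounded by $F(\xi-\eta)$ has $L^2$ norm at most $\|F\|_{L^1}$. The operator $WfW^{-1}$ has kernel $\hat f(\theta)e^{s\Theta}$. If $f$ is supported in an interval of length $8$, then $|\hat f(\theta)|\le C\|f\|_{C^m}\langle\theta\rangle^{-m}$. Expanding $e^{s\Theta}$ and using (12), we find that
$$\begin{aligned}WfW^{-1}-f&:\ H^{-1}\to L^2\ \text{ and }\ L^2\to H^1,\\ WfW^{-1}-f-s[\Omega,f]&:\ H^{-2}\to L^2,\end{aligned}\tag{13}$$
with norms at most $C\|f\|_{C^m}$.

Define the energy
$$E(w)=\int a|w'|^2\,dx+\frac12\iint k_z|\Delta_zw|^2\,dx\,\bar\nu(dz).$$

**Proposition 1.** *For $|s|\le\bar s$ and $w\in H^\infty(\mathbb R)$,*
$$\operatorname{Re}(WLW^{-1}w,w)\le-E(w)+C|w|_0\big(E(w)+|w|_0^2\big)^{1/2}.$$

*Proof.* **Step 1: the unweighted estimate.** We have
$$2\operatorname{Re}(\bar wJ_zw)=J_z|w|^2-|\Delta_zw|^2.$$
Moreover, $\int k_zJ_z|w|^2\,dx=\int|w|^2J_{-z}k_z\,dx$ and $|J_{-z}k_z|\le z^2/2$. Integrating the differential terms by parts, we obtain
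$$\operatorname{Re}(Lw,w)\le-E(w)+C|w|_0^2.$$

**Step 2: reduction to a commutator.** The symbol of $J_z$ is $e_z(\xi)=e^{i\xi z}-1-i\xi z$, and $|e_z(\xi)|\le z^2\xi^2/2$. By (13),
$$WLW^{-1}=L+s[\Omega,a]\partial_x^2+s\int[\Omega,k_z]J_z\,\bar\nu(dz)+B,$$
where $B$ has norm at most $C$ on $L^2$.

The operator $[\Omega,a]$ is skew-adjoint. The symmetric part of $[\Omega,a]\partial_x^2$ therefore has kernel $\frac12\hat a(\theta)\Theta(\xi^2-\eta^2)$. By (12) this is at most $C|\hat a(\theta)|\langle\theta\rangle^3$ in modulus, so that part is bounded.

Since $\sum_j|\rho_{j,z}|^2$ converges uniformly to $k_z$, it remains to bound
$$\sum_j\int|T_{j,z}|\,\bar\nu(dz),\qquad T_{j,z}=\big([\Omega,|\rho_{j,z}|^2]J_zw,\,w\big).$$

**Step 3: one square.** Write $\rho=\rho_{j,z}$ and $Z=[\Omega,\rho]$. We have $[\Omega,|\rho|^2]=\bar\rho Z+[\Omega,\bar\rho]\rho$ and $[\Omega,\bar\rho]^*=-Z$. Therefore
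$$T_{j,z}=(ZJ_zw,\rho w)-(\rho w,J_z^*Zw)-([\rho,J_z]w,Zw).\tag{14}$$

By (12), $|Zw|_1\le C\Lambda(\rho)|w|_0$. Since $|e_z'(\xi)|\le z^2|\xi|$, we also have $|[\rho,J_z]w|_{-1}\le Cz^2\Lambda(\rho)|w|_0$. The last term in (14) is thus at most $Cz^2\Lambda(\rho)^2|w|_0^2$ in modulus.

For the other two terms, set
$$\mu_z(\xi)=\min(1,\langle\xi\rangle|z|),\qquad d(\xi)=\operatorname{dist}(|\xi|,G).$$
Then $|e_z(\xi)|\le2|z|\langle\xi\rangle\mu_z(\xi)$ and $\mu_z(\eta)\le C\langle\theta\rangle\mu_z(\xi)$. By construction of the weight, $\Theta=0$ unless $d(\xi)\le|\theta|$. Combining these facts with (12), the kernels of $ZJ_z$ and $J_z^*Z$ are bounded by
$$|\hat\rho(\theta)|\,|\Theta|\,\big(|e_z(\xi)|+|e_z(\eta)|\big)\le C|z|\,\langle\theta\rangle^4|\hat\rho(\theta)|\,\frac{\mu_z(\xi)}{1+d(\xi)}.$$
Since $\Lambda(\rho)\le Cj^{-4}$, it follows that
$$|T_{j,z}|\le Cj^{-4}|z|\,|w|_0\,F_{j,z}^{1/2}+Cj^{-8}z^2|w|_0^2,\qquad F_{j,z}=\int\frac{\mu_z(\xi)^2}{(1+d(\xi))^2}\,|\widehat{\rho_{j,z}w}(\xi)|^2\,d\xi.\tag{15}$$

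**Step 4: non-resonance.** Fix $\xi$. Choose $\zeta$ with $|\zeta|\in G$ and $|\xi-\zeta|\le1+d(\xi)$. Then
$$\mu_z(\xi)\le\min(1,|\zeta z|)+|z|(2+d(\xi)),\qquad |e^{i\zeta z}-1|\le|e^{i\xi z}-1|+|z|(1+d(\xi)).$$
Apply (11) to the functional $\ell(\rho)=\widehat{\rho w}(\xi)$. This gives
$$\int\mu_z(\xi)^2|\widehat{\rho_{j,z}w}(\xi)|^2\,\bar\nu(dz)\le Cj^4\int\Big(|e^{i\xi z}-1|^2+z^2(1+d(\xi))^2\Big)|\widehat{\rho_{j,z}w}(\xi)|^2\,\bar\nu(dz).$$
Divide by $(1+d(\xi))^2$ and integrate in $\xi$. By Plancherel's theorem,
$$\int F_{j,z}\,\bar\nu(dz)\le Cj^4\int\big(|\Delta_z(\rho_{j,z}w)|_0^2+z^2|\rho_{j,z}w|_0^2\big)\,\bar\nu(dz)\le Cj^4\big(E(w)+|w|_0^2\big).$$
The last inequality uses $\Delta_z(\rho w)=\rho\Delta_zw+(\Delta_z\rho)\,w(\cdot+z)$, together with $|\rho|^2\le k_z$ and $|\Delta_z\rho|\le C|z|$.

Finally, (15) and the Cauchy–Schwarz inequality give
$$\int|T_{j,z}|\,\bar\nu(dz)\le Cj^{-2}|w|_0\big(E(w)+|w|_0^2\big)^{1/2}.$$
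Summing over $j$ completes the proof. ∎

## Appendix C. The global energy estimate

**Proposition 2.** *Assume the hypotheses of Theorem 2, and let $|\varepsilon|\le1$. Suppose $u\in C^1([0,T];\mathcal H^r)$ for every $r$, and $\partial_tu=\mathcal A(\varepsilon)u$. Then*
$$\|u(t)\|_{s+\kappa t}\le C\|u(0)\|_s,\qquad 0\le t\le T.$$
*The constant is uniform in $\varepsilon$ and for $s$ in bounded sets. It is unchanged if all coefficients are translated in $x$.*

*Proof.* Choose $\bar s$ to bound all the Sobolev exponents that occur, and choose $m$ as in Appendix B. The constants below depend on the coefficients only through translation-invariant bounds.

The operator $u\mapsto\int_{|z|>1}k_z\Delta_zu\,\bar\nu(dz)$ is bounded on $\mathcal H^s$. Subtracting it from $\mathcal A$ leaves an operator $L$ of the form (1), with jumps in $[-1,1]$ and a modified drift.

Fix $g\in C_c^\infty(-4,4)$ with $0\le g\le1$ and $g=1$ on $[-3,3]$, and put $g_i=g(\cdot-i)$. In $L$, divide $k_z$ by a fixed multiple of $\|k_z\|_{C^m}$ and multiply $\bar\nu$ by the same function, discarding those $z$ for which it vanishes. After translation, each $L_i=g_iL$ then satisfies the hypotheses of Appendix B with the same constants. Let $\Omega_i$, $W_i=e^{s\Omega_i}$ and $E_i$ be the corresponding objects. The operators $\Omega_i$ do not depend on $s$.

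For $u,v\in\mathcal H^\infty$, set $w_i=W_i(\chi_iu)$ and
$$(v,u)_*=\sum_i\langle i\rangle^{-2}(W_i\chi_iv,w_i),\qquad \mathcal E=\sum_i\langle i\rangle^{-2}E_i(w_i),\qquad Y^2=\sum_i\langle i\rangle^{-2}|w_i'|_0^2.$$
By (2),
$$(u,u)_*\asymp\|u\|_s^2,\qquad \|u\|_{s+1}\asymp Y+\|u\|_s,\qquad |(v,u)_*|\le C\|v\|_{s-1}\|u\|_{s+1}.$$

**Step 1: the operator $\mathcal A$.** Since $L(\chi_iu)$ is supported in $[i-2,i+2]$, the product rule gives
$$\chi_iLu=L_i(\chi_iu)-u\,(L+\gamma)\chi_i-\Gamma_i,\qquad \Gamma_i=2a\chi_i'u'+\int_{|z|\le1}k_z\,\Delta_z\chi_i\,\Delta_zu\,\bar\nu(dz).$$
In the last two terms, $u$ can be replaced by $\sum_{|l-i|\le3}\chi_lu$.

We have $k_z\Delta_z(\chi_lu)=g_lk_z\Delta_z(\chi_lu)$, so (13) yields
$$|k_z\Delta_z(\chi_lu)|_s\le C|g_lk_z\Delta_zw_l|_0+C|z|\,|w_l|_0.$$
In the same way, $|a(\chi_lu)'|_s\le C|g_law_l'|_0+C|w_l|_0$. Now use $\|\Delta_z\chi_i\|_{C^m}\le C|z|$, the bound $(g_lk_z)^2\le g_lk_z$, and the Cauchy–Schwarz inequality in $z$. We get
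$$|u(L+\gamma)\chi_i|_s+|\Gamma_i|_s\le C\sum_{|l-i|\le3}\big(E_l(w_l)^{1/2}+|w_l|_0\big).$$

Apply Proposition 1 to each $L_i$ and sum over $i$. Neighbouring weights $\langle i\rangle^{-2}$ are comparable. For every $\delta>0$, Young's inequality therefore gives
$$\operatorname{Re}(\mathcal Au,u)_*\le-(1-\delta)\mathcal E+C_\delta\|u\|_s^2.\tag{16}$$

**Step 2: the remaining terms of (9).** Commuting $\chi_i$ with $\partial_x^2$ gives
$$(u'',u)_*=-Y^2+O(\|u\|_{s+1}\|u\|_s).$$
For complex $f\in C_b^\infty$, write $\chi_ifu''=g_if(\chi_iu)''-f(2\chi_i'u'+\chi_i''u)$. By (13) and an integration by parts,
$$|(fu'',u)_*|\le\sup|f|\;Y^2+C\|f\|_{C^m}\|u\|_{s+1}\|u\|_s.$$

The second-order coefficient of $\mathcal R(\varepsilon)$ has modulus at most $M_*$. By (3), its jumps of size at most $r\le1$ contribute to $|(\mathcal R(\varepsilon)u,u)_*|$ at most
$$C\|u\|_{s+1}^2\sum_jj^2\int_{|z|\le r}z^2\|k_j(\cdot,z)\|_{C^m}\,\bar\nu(dz).$$
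By (5), the sum tends to zero with $r$. The other terms of $\mathcal R(\varepsilon)$ map $\mathcal H^{s+1}$ to $\mathcal H^s$, uniformly in $\varepsilon$. Hence, for every $\delta'>0$,
$$|\tau^2(\mathcal R(\varepsilon)u,u)_*|\le(M_*+\delta')|\tau|^2Y^2+C\|u\|_s^2.$$

Since $\operatorname{Re}\tau\ge|\tau|^2/2$, we also have
$$\operatorname{Re}(\tau\mathcal A_0u,u)_*\le-(M/2-\delta')|\tau|^2Y^2+C\|u\|_s^2.$$
By (6) we may choose $2\delta'\le M/2-M_*$. Then (16) holds with $\mathcal A(\varepsilon)$ in place of $\mathcal A$, uniformly for $|\varepsilon|\le1$. For $\kappa=0$, Gronwall's inequality finishes the proof.

**Step 3: smoothing.** Let $\kappa>0$. Restricting $\nu_0$ to $[-1,1]$ changes $\psi_0$ by a bounded function. So we may assume that $\nu_0$ is carried by $[-1,1]$, and that $\psi_0\ge\kappa'\log\langle\xi\rangle-C$ for some $\kappa'>\kappa$. We have
$$(\psi_0(D)w_i,w_i)=\int\Big(a_0|w_i'|^2+\frac12\int|\Delta_zw_i|^2\,\nu_0(dz)\Big)dx.$$
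The integral over $|x-i|\le3$ is at most $E_i(w_i)$.

To treat the rest, take a cutoff $\tilde g_i$ equal to one on $[i-1,i+1]$ and supported in $(i-2,i+2)$. In the integral over $|x-i|>3$, we can replace $w_i$ by
$$(1-\tilde g_i)w_i=(W_i\tilde g_iW_i^{-1}-\tilde g_i)w_i.$$
By (13), this function has $H^1$ norm at most $C|w_i|_0$. Consequently
$$E_i(w_i)\ge\kappa'(\Omega_iw_i,w_i)-C|w_i|_0^2.$$

Choose $\delta$ with $(1-\delta)\kappa'\ge\kappa$, and use the time-dependent exponent $s+\kappa t$ in $(\cdot,\cdot)_*$. Then
$$\frac d{dt}(u,u)_*=2\kappa\sum_i\langle i\rangle^{-2}(\Omega_iw_i,w_i)+2\operatorname{Re}(\mathcal A(\varepsilon)u,u)_*\le C(u,u)_*.$$
Gronwall's inequality gives the result. ∎

## Appendix D. Proofs of the main results

For Theorem 1, take $\mathcal B_1=\mathcal A$, $\kappa=0$ and any $M>2\sup a$ in what follows.

**Construction for $|\varepsilon|<1$.** The second-order coefficient of $\mathcal A(\varepsilon)$ has real part at least $(M-2M_*)\operatorname{Re}\tau>0$. By (3) and interpolation, the rest of $\mathcal A(\varepsilon)$ has relative bound zero with respect to $\partial_x^2$.

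A uniformly elliptic operator $f\partial_x^2$ with $f\in C_b^\infty$ generates an analytic semigroup on $L^2$ with domain $H^2$. This property is stable under perturbations of relative bound zero (Pazy, 1983, Theorem 3.2.1). Conjugation by $\langle D\rangle^s\langle x\rangle^{-1}$ changes $f\partial_x^2$ only by a first-order operator. Hence $\mathcal A(\varepsilon)$ generates a semigroup $P_t^\varepsilon$ on each $\mathcal H^s$, with domain $\mathcal H^{s+2}$.

These semigroups agree for different $s$, by uniqueness. Proposition 2 therefore applies to $P_t^\varepsilon h$ for $h\in\mathcal H^\infty$, and gives
$$\|P_t^\varepsilon h\|_{s+\kappa t}\le C\|h\|_s,\qquad t\le T,\quad|\varepsilon|<1.\tag{17}$$

**Dependence on $\varepsilon$.** By (5), $\mathcal A(\varepsilon):\mathcal H^{s+2}\to\mathcal H^s$ is holomorphic in the disc, and each of its derivatives is bounded there. For $h\in\mathcal H^\infty$, Duhamel's formula reads
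$$P_t^{\varepsilon'}h-P_t^\varepsilon h=\int_0^tP_{t-r}^{\varepsilon'}\big(\mathcal A(\varepsilon')-\mathcal A(\varepsilon)\big)P_r^\varepsilon h\,dr.\tag{18}$$
Together with (17), it shows that $P_t^\varepsilon h$ is holomorphic in each $\mathcal H^s$, with derivative $\int_0^tP_{t-r}^\varepsilon\mathcal A'(\varepsilon)P_r^\varepsilon h\,dr$.

By induction, the $q$-th derivative is a finite sum of iterated integrals. Each contains at most $q$ factors that are derivatives of $\mathcal A(\varepsilon)$, and semigroup factors whose times add up to $t$. Therefore
$$\|\partial_\varepsilon^qP_t^\varepsilon h\|_{s+\kappa t-2q}\le C\|h\|_s,\qquad q=0,1,2,\dots\tag{19}$$

In particular, $P_t^\varepsilon h$ and all its $\varepsilon$-derivatives extend continuously to the closed disc, uniformly for $t\le T$. Let $\varepsilon\to1$ in
$$P_t^\varepsilon h=h+\int_0^t\mathcal A(\varepsilon)P_r^\varepsilon h\,dr.$$
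We find that $P_t^1h$ solves (4) in every $\mathcal H^s$. By Proposition 2 it is the only such solution. Thus $P_t^1$ is a semigroup, and by (17) it extends to a strongly continuous semigroup on each $\mathcal H^s$.

**Proof of Theorem 1.** Translating the coefficients and using uniqueness, we get
$$\|(P_t^1h)(\cdot+y)\|_s\le C\|h(\cdot+y)\|_s,\qquad y\in\mathbb R,\quad t\le T.\tag{20}$$

Let $h\in C_c^\infty$ be real, and put $u(t)=P_t^1h$. The right side of (20) is $O(\langle y\rangle^{-1})$. By Sobolev embedding, $u$ is continuous in time with values in $C_0^2$, the space of functions $f$ with $f,f',f''\in C_0$.

The operator $\mathcal A:C_0^2\to C_0$ is bounded, and $C_c^\infty$ is dense in $C_0^2$. So $u$ is a $C^1$ solution of (4) in $C_0$, with values in the domain of the closure of $\mathcal A$. The positive maximum principle makes this closure dissipative. Hence $\sup|u(t)|\le\sup|h|$ for all $t$ (Ethier and Kurtz, 1986, Proposition 1.3.4).

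Suppose a finite signed measure $\mu$ annihilates $(1-\mathcal A)C_c^\infty$. Then it annihilates $(1-\mathcal A)C_0^2$, and so
$$\int u(t)\,d\mu=e^t\int h\,d\mu.$$
The left side is bounded in $t$, so $\int h\,d\mu=0$. Since $h$ was arbitrary, $\mu=0$. Thus $1-\mathcal A$ has dense range.

The Hille–Yosida–Ray theorem states that a densely defined operator on $C_0$ with the positive maximum principle and this range property has a closure that generates a Feller semigroup. The martingale problem for such an operator is well-posed. See Ethier and Kurtz (1986, Theorems 4.2.2, 4.2.7 and 4.4.1). This proves part 1. Uniqueness for (4) in $C_0$ also gives $P_th=P_t^1h$ for $h\in C_c^\infty$.

Now let $s>1/2$ and $\|h\|_{s,\rm ul}<\infty$. Cutting off and mollifying gives uniformly bounded $h_n\in C_c^\infty$ that converge to $h$ in $\mathcal H^s$, and hence pointwise. Dominated convergence identifies $P_t^1h$ with the expectation, which proves part 2. Part 3 follows from (20) and Sobolev embedding. ∎

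**Proof of Theorem 2.** Let $h\in\mathcal H^\infty$. Take $\varepsilon'=0$ in (18) and compare powers of $\varepsilon$. The Taylor coefficients of $P_t^\varepsilon h$ satisfy (8), so they are the functions $u_n(t)$.

Consider the smooth periodic function $F(\varphi)=P_t^{\exp(i\varphi)}h$. Its value at $0$ is $P_th$, and the $N$-th partial sum $S_NF$ of its Fourier series equals $u^{(N)}(t)$ there.

For a scalar periodic function $F$ and an integer $q\ge0$, the theorems of Lebesgue and Jackson give
$$\sup|F-S_NF|\le C_qN^{-q}\log N\,\|F\|_{C^q}$$
(Zygmund, 1959, Chapters II–III). Apply this to the inner product of our $F$ with a unit vector of $\mathcal H^{s+\kappa t-2q}$, and use (19). This proves (10) for integer $q$.

The interpolation inequality for Sobolev norms gives the other values of $q$. Density of $\mathcal H^\infty$ gives all $h\in\mathcal H^s$. ∎

**Proof of Corollaries 1 and 2.** The constant in (10) is unchanged when the coefficients are translated. If $s+\kappa t-2q>1/2$, Sobolev embedding therefore gives
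$$|P_th(x)-u^{(N)}(t,x)|\le CN^{-q}\log N\,\|h(\cdot+x)\|_s.\tag{21}$$
Taking $\kappa=0$ and $q\ge0$ with $\beta<q<(2s-1)/4$ proves Corollary 1.

For Corollary 2, choose $s<-1/2$ and $q\ge0$ with $q>\beta$ and $s+\kappa t-2q>1/2$. The map $y\mapsto\delta_y$ is bounded and continuous in $\mathcal H^s$. By (17) and its translates, $p(t,x,y):=(P_t\delta_y)(x)$ is bounded and continuous in $(x,y)$.

For $h\in C_c^\infty$ we have $h=\int h(y)\delta_y\,dy$ in $\mathcal H^s$. Hence $P_th(x)=\int p(t,x,y)h(y)\,dy$, so $p$ is the transition density. Applying (21) with $h=\delta_y$ completes the proof. ∎
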